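\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite,amssymb,amsthm,algorithm}
\usepackage[cmex10]{amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tT}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Sparse Superposition Codes: Reaching Capacity with Deterministic and Hadamard Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sparse superposition codes are known to reach the capacity of the Gaussian channel under efficient decoding when the design matrix is Gaussian or rotationally invariant. Implementations use submatrices of a Hadamard matrix instead, and it has been open whether these reach capacity too. This paper proves that they do. It gives a coherence property, checkable in polynomial time, under which a fixed design matrix supports every rate below capacity with a constant number of thresholding steps and a vanishing fraction of section errors. The property holds for randomly chosen rows of a Hadamard matrix and for an explicit matrix built from Gold sequences. The main bound is nonasymptotic, it needs no random signs or permutations, and it covers section sizes from polylogarithmic to polynomial in the block length.
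\end{abstract}

\section{Introduction}
Communication over the Gaussian channel can be posed as a model-selection problem. In a \emph{sparse superposition code} \cite{jb12}, the columns of an $n\times LM$ design matrix $\Phi$ are divided into $L$ sections of $M$ columns. A message selects one column from each section, a weighted sum of these columns is transmitted, and the receiver has to find them again. The section size is customarily a power of $L$, so the number of active columns is of order $n/\log n$.

Two questions decide how useful such a code is:
\begin{itemize}
\item[] \hspace{-1em}\textbf{[Decoding]} Is there a polynomial-time decoder that works at all rates below capacity?
\item[] \hspace{-1em}\textbf{[Design]} Can the same be done with a matrix that is cheap to store and to apply, or even with an explicit one?
\end{itemize}
The first question is well understood for i.i.d.\ Gaussian matrices. Joseph and Barron \cite{jb14} answered it by successive thresholding with exponentially decaying powers, and Barron and Cho \cite{bc12} introduced soft decisions. Rush, Greig, and Venkataramanan \cite{rgv17} proved that approximate message passing (AMP) reaches capacity, and spatial coupling can replace the unequal powers \cite{bk17,rhv21}. The drawback of these results is that a Gaussian matrix takes $nLM$ numbers to store and as many operations to apply. The large simulations in \cite{rgv17,bk17} therefore use Hadamard matrices, which the proofs do not cover; see \cite{bbd17} and the monograph \cite{vtb19}.

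This paper is concerned with the second question. The closest results known to us still need a highly random matrix. Independent $\pm1$ entries reach capacity under least-squares decoding \cite{tkt14}, which is not efficient. Rotationally invariant matrices are treated in \cite{xu23}, but they have no fast transform. Universality theorems for message passing do extend to structured matrices \cite{dsl,wzf,gjkp}. However, they keep the limiting spectrum and the law of the signal entries fixed, and so do not apply when $M$ grows with $n$. Finally, Gold sequences have been used as design matrices at short block lengths \cite{sk24}, without a guarantee near capacity.

\subsection{Our Contributions}
Our starting point is the analysis of one-step thresholding by Bajwa, Calderbank, and Jafarpour \cite{bcj}. Their idea is that a random support can stand in for a random matrix. The cross-talk seen by a column is then a function of the support with bounded differences. The worst-case coherence controls its fluctuations, and an average coherence controls its mean. In channel coding the message supplies the random support.

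One thresholding step does not reach capacity. Decoded sections have to be subtracted, and near capacity a small fraction $\eps\gg n^{-1/2}$ of them is wrong. These errors are created by the decoder and are not independent. The triangle inequality bounds their cross-talk only by about $\eps\sqrt n$.

We apply the principle of \cite{bcj} to the errors themselves. First we show that the columns on which the decoder can err form a submatrix of small spectral norm. Then we use this submatrix to bound the effect of resampling one message symbol, or one noise coordinate, on the whole run of the decoder. The cross-talk of the errors turns out to be $\sqrt\eps$ up to logarithmic factors. This yields Theorem~\ref{thm:main}, which holds for every matrix with a suitable coherence property. Theorem~\ref{thm:had} specializes it to Hadamard designs, one of them fully explicit.

\section{Main Result}
\subsection{Problem Setup}
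The columns $\varphi_j\in\R^n$ of $\Phi$ have unit norm, $G\doteq\Phi^\tT\Phi$, and $\ell(j)$ is the section of column $j$. The message $w=(w_1,\dots,w_L)$ has independent entries, with $w_\ell$ uniform on section $\ell$. The receiver observes
\[
y=\sum_{\ell=1}^L X_\ell+z,\qquad X_\ell\doteq\sqrt{nP_\ell}\,\varphi_{w_\ell},
\]
where $z\sim\mathcal N(0,I_n)$ is independent of $w$. Logarithms are natural. The rate is $R=L\log M/n$, and the capacity at power $P$ is $C=\frac12\log(1+P)$. We use the standard allocation \cite{jb14}
\[
P_\ell=(1+P)\big(e^{2C/L}-1\big)e^{-2C\ell/L},
\]
which sums to $P$, and we put $\alpha_j\doteq\sqrt{nP_{\ell(j)}}$. The mean codeword is known and need not be sent, so the average power is at most $P$. All probabilities refer to $w$ and $z$, with $\Phi$ fixed.

Let $T$ divide $L$. We group the sections into $T$ \emph{stages} of $L/T$ consecutive sections, and $\cS_t$ denotes the set of columns in stage $t$. For $0<\delta\le1/20$, let $h$ be the soft threshold that equals $0$ below $1-3\delta$, equals $1$ above $1-2\delta$, and satisfies $h(1-3\delta+\delta x)=3x^2-2x^3$ for $0\le x\le1$. The decoder is Algorithm~\ref{alg}. Its \emph{section error rate} is $\mathrm{SER}\doteq|\{\ell:\widehat w_\ell\ne w_\ell\}|/L$.

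\begin{algorithm}[t]
\caption{Multistage Thresholding}
\label{alg}
\textbf{Input:} $\Phi$, $y$, and offsets $c\in\R^{LM}$.\\
Set $r=y$. For $t=1,\dots,T$, compute
\[
s_j=\langle\varphi_j,r\rangle/\alpha_j-c_j\qquad(j\in\cS_t)
\]
and then replace $r$ by $r-\sum_{j\in\cS_t}\alpha_jh(s_j)\varphi_j$.\\
\textbf{Output:} In each section $\ell$, an index $\widehat w_\ell$ maximizing $s_j$.
\end{algorithm}

\subsection{The Coherence Property and Its Consequences}
Let $\mu$ be the largest $|G_{ij}|$ over columns in different sections, and let $\mu_0$ be the largest $|G_{ij}|$ over distinct columns in the same section. Reaching capacity requires the exact variance of the cross-talk, so we also use the \emph{mean-square coherence}
\[
\nu^2\doteq\max_{j,t}\frac1{|\cS_t|}\sum_{i\in\cS_t:\,\ell(i)\ne\ell(j)}G_{ij}^2 .
\]
Throughout, $\|\cdot\|$ denotes the spectral or Euclidean norm.

\begin{definition}[The $\Lambda$-Coherence Property]
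The matrix $\Phi$ has the $\Lambda$-coherence property if
\begin{align*}
&(\textbf{C1})\quad \mu\le\Lambda/\sqrt n\ \text{ and }\ \mu_0\le\Lambda/\min\{M,\sqrt n\},\\
&(\textbf{C2})\quad n\nu^2\le1+\delta,\qquad(\textbf{C3})\quad\|\Phi\|^2\le\Lambda M .
\end{align*}
It is \emph{balanced} if some group of orthogonal maps of $\R^n$ permutes the columns of each section and has no nonzero common fixed vector.
\end{definition}

In a balanced matrix every section sums to zero, so the average coherence between any column and any section vanishes.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $R\le(1-15\delta)C$, $T\ge4C/\delta$, and $\eps\doteq\max\{M^{-\delta^2/16},n^{-1/2}\}$. Suppose that $\Phi$ has the $\Lambda$-coherence property, where
\begin{equation}\label{eq:Lam}
\max\Big\{K,1+P,\frac1\delta,T,\frac nL,\log(nLM)\Big\}\le\Lambda\le\eps^{-\frac1{KT}}.
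\end{equation}
Then there are offsets $c$, not depending on $y$, for which Algorithm~\ref{alg} satisfies
\[
\Pr\big(\mathrm{SER}>\Lambda^K\eps\big)\le e^{-\Lambda}.
\]
If $\Phi$ is balanced, one can take $c=0$.
\end{theorem}

We apply this to two families. In both, $M$ is a power of two and the entries of $\Phi$ are $\pm n^{-1/2}$.

\emph{Gold design.} Let $Q\ge M$ be a power of two, and let $W$ be an additive subgroup of $\F_Q$ of size $M$. Let $\Tr$ be the trace to $\F_2$, and let $W^\perp\doteq\{x:\Tr(bx)=0\text{ for all }b\in W\}$. The rows are indexed by $x\in\F_Q\setminus W^\perp$, so $n=Q-Q/M$. The columns are
\[
\varphi_{a,b}(x)=n^{-1/2}(-1)^{\Tr(ax^3+bx)},\qquad a,b\in\F_Q .
\]
A section fixes $a$ and lets $b$ run over a coset of $W$. We list the sections so that those with equal $a$ are consecutive, and keep the first $L$. The result is an explicit submatrix of a Hadamard matrix.

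\emph{Subsampled Hadamard design.} Let $L$ be a power of two. Cut the columns of the Sylvester--Hadamard matrix of order $LM$ into $L$ consecutive sections. Exactly $L$ rows are constant on the sections, and they carry no information. Draw $n$ of the other rows uniformly without replacement.

\begin{theorem}\label{thm:had}
Fix $P>0$ and $0<R_0<C$. There are $\delta,\gamma>0$ and a power of two $T$ for which the following holds. Let $n\to\infty$ with $R\to R_0$, $T\mid L$, and $(\log n)^{2/\gamma}\le M\le n^{O(1)}$. Put $\Lambda=\min\{M,n\}^\gamma$. For the Gold design and all large $n$, Algorithm~\ref{alg} with $c=0$ satisfies
\[
\Pr(\mathrm{SER}>1/\Lambda)\le e^{-\Lambda}.
\]
The same bound holds for all but a vanishing fraction of the subsampled Hadamard designs. In both cases, encoding and decoding take $O(LM\log n)$ arithmetic operations.
\end{theorem}

\begin{remark}
For polylogarithmic $M$ the cost is $n(\log n)^{O(1)}$.
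\end{remark}

\subsection{Discussion}
As usual \cite{jb12}, a Reed--Solomon code removes the remaining errors, and this can be done without losing explicitness. Take the Gold design with $M=Q$, and regard $w$ as a word in $\F_Q^L$. Append its syndrome with respect to a Reed--Solomon code that corrects $\lceil L/\Lambda\rceil$ errors. The syndrome has $O(n^{1-\gamma})$ bits. Send each bit $\lceil n^{\gamma/2}\rceil$ times at amplitude $\sqrt P$, which costs $o(n)$ channel uses. Syndrome decoding then recovers the \emph{entire} message with probability $1-\exp(-\Omega(n^{\gamma/2}))$, at a rate tending to $R_0$.

There are two easier ways to avoid error propagation, and neither gives Theorem~\ref{thm:had}. One is to take $M$ so large that no section errs, but then the exponent of the running time grows like $\delta^{-2}$. The other is to protect each stage by its own outer code, as in classical successive cancellation \cite{vit90}. That says nothing about the section error rate of the superposition code itself.

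The results have limits. They concern Algorithm~\ref{alg}, a soft-decision relative of the decoder in \cite{jb14}, and we do not prove state evolution for AMP. The error probability is averaged over messages, and it decays more slowly than the nearly exponential bound for Gaussian designs \cite{jb14}. The constants are not practical. We also note that other structured families, such as polar codes \cite{ab11}, already reach the Gaussian capacity. What is new here is that sparse superposition codes do so without a random design.

\section{Proofs}
The argument is organized as follows. We first introduce a clipped version of the decoder and an \emph{error orthogonality condition} (EOC). Lemma~\ref{lem:eoc} shows that, under the EOC, only a set $\cA$ of ambiguous columns can cause errors. Lemmas~\ref{lem:tail}--\ref{lem:chain} collect the tools. Lemma~\ref{lem:amb} shows that $\cA$ is small and that its columns form a matrix of small norm. Lemma~\ref{lem:sens} deduces a bounded-difference estimate, from which the EOC and the theorems follow.

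The hypotheses of Theorem~\ref{thm:main} are in force until its proof is complete. We write $A\lesssim B$ if $A\le\Lambda^{k_0}B$ for an absolute constant $k_0$ that does not depend on $K$ or $T$. The constant $K$ is chosen last. By \eqref{eq:Lam}, $\Lambda$ is then large, and any quantity that is $\lesssim\sqrt\eps$ is smaller than any prescribed power of $1/\Lambda$. Note that $1/M$ and $n^{-1/2}$ are at most $\eps$, so $\mu_0\le\delta/2$. Also, $L\lesssim n\lesssim L$, $\alpha_j^2\ge2Cn/L\ge1$, and $\alpha_i/\alpha_j\le e^C\lesssim1$.

Call a function \emph{tame} if its derivative is bounded and Lipschitz, both with constants $\lesssim1$. The function $h$ is tame. Fix a tame function $\kappa$ with $|\kappa|\le\delta$ and $\kappa(x)=x$ for $|x|\le\delta/2$.

For $j\in\cS_t$, let $\mathcal L_j$ be the set of sections other than $\ell(j)$ in stages $t,\dots,T$. If all earlier stages were cancelled perfectly, column $j$ would see the interference
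\[
\frac1{\alpha_j}\Big\langle\varphi_j,\,z+\sum_{\ell\in\mathcal L_j}X_\ell\Big\rangle= d_j+I_j ,
\]
where $d_j$ is its mean and $I_j$ is centered. The variable $I_j$ is independent of $w_{\ell(j)}$. Let $b_j$ be the indicator of $j=w_{\ell(j)}$. The \emph{clipped decoder} is defined stage by stage: for $j\in\cS_t$,
\begin{align}
\rho_j&\doteq d_j-c_j+\sum_{i\in\cS_1\cup\dots\cup\cS_{t-1}}\frac{\alpha_i}{\alpha_j}G_{ij}u_i,\label{eq:rho}\\
\sigma_j&\doteq G_{j,w_{\ell(j)}}+I_j+\kappa(\rho_j),\qquad u_j\doteq b_j-h(\sigma_j).\label{eq:sig}
\end{align}
Thus $u_j$ is the error made on column $j$, and $\rho_j$ is the cross-talk from earlier errors, shifted by a constant.

\begin{definition}[EOC]
The error orthogonality condition holds if $|\rho_j|\le\delta/2$ for every column $j$.
\end{definition}

Let $w'$ be an independent copy of $w$. The \emph{ambiguous set} is $\cA\doteq\cA^+\cup\cA^-$, where
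\begin{align*}
\cA^+&\doteq\{j:I_j\ge1-5\delta\},\\
\cA^-&\doteq\{j\in\{w_1,w_1',\dots,w_L,w_L'\}:I_j\le-\delta/2\}.
\end{align*}

\begin{lemma}\label{lem:eoc}
If the EOC holds, then $\mathrm{SER}\le|\cA|/L$.
\end{lemma}
\begin{proof}
Suppose that $s_i=\sigma_i$ in all stages before $t$. The residual at the start of stage $t$ is then the sum of $z$, the $X_\ell$ of stages $t,\dots,T$, and the vectors $\alpha_iu_i\varphi_i$ of the earlier stages. Hence $s_j=G_{j,w_{\ell(j)}}+I_j+\rho_j=\sigma_j$ for $j\in\cS_t$, and $s=\sigma$ by induction. In a section disjoint from $\cA$, the transmitted column has $s_j\ge1-\delta$. Every other column there has $s_j\le\mu_0+1-5\delta+\delta/2\le1-4\delta$.
\end{proof}

The next lemma is the one-step estimate of \cite{bcj} in our setting, with the sharp variance.

\begin{lemma}\label{lem:tail}
For every $j$, we have $\E M^{2(I_j-1+5\delta)}\le\eps/M$ and $\Pr(I_j\le-\delta/4)\le\eps$.
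\end{lemma}
\begin{proof}
Let $j\in\cS_t$. One plus the total power of stages $t,\dots,T$ equals $v_t\doteq(1+P)e^{-2C(t-1)/T}$. Powers within a stage differ by a factor of at most $e^{2C/T}$. Using (C2) and the formula for $P_\ell$,
\begin{align*}
\E(\alpha_jI_j)^2&\le1+n\nu^2e^{2C/T}(v_t-1)\le(1+\delta)e^{2C/T}v_t,\\
\alpha_j^2&\ge(2Cn/L)\,e^{-2C/T}v_t .
\end{align*}
Therefore $\E I_j^2\le e^{2\delta}R/(2C\log M)$.

Now $I_j$ is a sum of independent centered terms. One is Gaussian, and the others are bounded by some $B\lesssim\mu$. A bounded term $Y$ satisfies $\E e^{\theta Y}\le\exp(\frac12\theta^2e^{|\theta|B}\E Y^2)$. Take $\theta=2\lambda\log M$ with $|\lambda|\le1$, so that $|\theta|B\le\delta$. Since $e^{3\delta}(1-15\delta)\le1-11\delta$, we obtain
\[
\E M^{2\lambda I_j}\le M^{(1-11\delta)\lambda^2}.
\]
With $\lambda=1$, the first quantity in the lemma is at most $M^{-1-\delta}$. With $\lambda=-\delta/4$, Markov's inequality bounds the second by $M^{-\delta^2/16}$.
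\end{proof}

We now set up the resampling. Choose an orthonormal basis $o_1,\dots,o_n$ of $\R^n$ with $|\langle o_i,\varphi_j\rangle|\le\Lambda/\sqrt n$ for all $i,j$. A Haar-random basis fails this with probability at most $2nLMe^{-\Lambda^2/2}<1$, so such a basis exists. Write $z=\sum_ig_io_i$, and put $X_{L+i}\doteq g_io_i$ and $m\doteq L+n$. Then $\omega\doteq(X_1,\dots,X_m)$ has independent entries.

Let $\omega'$ be an independent copy of $\omega$ whose message is $w'$. Let $\omega^{(k)}$ be $\omega$ with $X_k$ replaced by $X_k'$, and put
\[
\nabla_kF\doteq F(\omega^{(k)})-F(\omega).
\]
If $F$ is a vector, $\nabla F$ is the matrix with entries $\nabla_kF_j$ and rows indexed by $j$. We write $\|F\|_{L^q}\doteq(\E\|F\|^q)^{1/q}$.

\begin{lemma}\label{lem:es}
Let $F(\omega)$ be a symmetric matrix of order at most $e^\Lambda$, with $\|F\|\le e^{4\Lambda}$. Let $q\ge\Lambda$ be an even integer. Suppose that $\|\sum_k(\nabla_kF)^2\|\le U(\omega,\omega')^2$ outside an event of probability at most $e^{-6\Lambda q}$. Then
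\[
\|F-\E F\|_{L^q}\le3\sqrt q\,\big(\|U\|_{L^q}+e^{-\Lambda}\big).
\]
\end{lemma}
\begin{proof}
Put $S\doteq\sum_k(\nabla_kF)^2$ and $V\doteq\frac12\E[S\,|\,\omega]$. The matrix Efron--Stein inequality of Paulin, Mackey, and Tropp \cite{pmt} states that, for even $q$,
\[
\big(\E\tr(F-\E F)^q\big)^{1/q}\le\sqrt{2(q-1)}\,\big(\E\tr V^{q/2}\big)^{1/q}.
\]
By Jensen's inequality and the bound on the order, the right side is at most $e\sqrt q\,\|S^{1/2}\|_{L^q}$. On the exceptional event, use $\|S\|^{1/2}\le2\sqrt m\,e^{4\Lambda}\le e^{5\Lambda}$.
\end{proof}

The differences $\nabla_k$ are not infinitesimal, so we need a substitute for the chain rule. Let $\|A\|_\row$ be the largest Euclidean norm of a row of $A$.

\begin{lemma}\label{lem:chain}
Let $f$ be tame, let $A$ be a matrix with $\|A\|_\row\lesssim1$, and let $B_{jk}=f(x_j+A_{jk})-f(x_j)$ for arbitrary reals $x_j$. Then $\|B\|\lesssim\|A\|$ and $\|B\|_\row\lesssim1$.
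\end{lemma}
\begin{proof}
The second claim holds because $f$ is Lipschitz. For the first, write $B=\diag(f'(x_j))A+N$, where $|N_{jk}|\lesssim A_{jk}^2$. The absolute row sums of $N$ are $\lesssim1$, and its absolute column sums are $\lesssim\|A\|^2$. Schur's test gives $\|N\|\lesssim\|A\|$.
\end{proof}

For a set of columns $J$, let $\Phi_J$ be the corresponding submatrix. Let $\cG_0$ be the event that all $|g_i|$ and $|g_i'|$, as well as $\|\Phi_w\|$ and $\|\Phi_{w'}\|$, are at most $\Lambda^4$. The matrix $\Phi_w\Phi_w^\tT$ is a sum of independent positive semidefinite matrices of norm one. Its mean has norm at most $\Lambda$ by (C3). For such a sum, the matrix Chernoff bound \cite{tropp12} gives $\Pr(\|\Phi_w\|^2\ge x)\le n(e\Lambda/x)^x$ for $x\ge e\Lambda$. Together with the Gaussian tail bound, this shows that $\Pr(\cG_0^c)\le e^{-\Lambda^7}$.

On $\cG_0$ we have, simultaneously for all diagonal matrices $D$,
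\begin{equation}\label{eq:gradI}
|\nabla_kI_j|\lesssim\frac1{\sqrt n},\quad\|\nabla I\|_\row\lesssim1,\quad\|D\,\nabla I\|\lesssim\|\Phi D\|.
\end{equation}
The first bound follows from (C1) and the choice of the basis, and it implies the second. For the third, let $\Xi$ have columns $X_k'-X_k$, so that $\|\Xi\|\lesssim\min_j\alpha_j$. Restrict $\diag(\alpha)^{-1}D\Phi^\tT\Xi$ to the rows $\cS_t$, and set to zero the columns $k$ that are sections of earlier stages. The resulting matrix $A_t$ has norm $\lesssim\|\Phi D\|$. The rows $\cS_t$ of $D\,\nabla I$ equal $A_t-A_t'$, where $A_t'$ keeps only the entries of $A_t$ with $k=\ell(j)$. The columns of $A_t'$ have disjoint supports, so $\|A_t'\|\le\|A_t\|$. Summing over the $T\le\Lambda$ stages proves \eqref{eq:gradI}.

Norm bounds for subdictionaries are classical when the columns are chosen uniformly at random \cite{tropp08}. In the next lemma they are chosen by thresholding their correlations with a common vector.

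\begin{lemma}\label{lem:amb}
There is an event $\cG_1\subset\cG_0$ with $\Pr(\cG_1^c)\le e^{-\Lambda^3}$ on which $|\cA|\lesssim\eps n$ and $\|\Phi_\cA\|\lesssim1$.
\end{lemma}
\begin{proof}
Fix an even $q\in[\Lambda^4,2\Lambda^4]$, so that $\Pr(\cG_0^c)\le e^{-6\Lambda q}$.

\emph{The set $\cA^+$.} Put $\theta\doteq2\log M$ and $\psi(x)\doteq(1+e^{-\theta(x-1+5\delta)})^{-1}$. Let $\psi_j\doteq\psi(I_j)$, $\Psi\doteq\diag(\psi_j)$, and
\[
H\doteq\Phi\Psi\Phi^\tT,\qquad Z\doteq\tr H=\sum\nolimits_j\psi_j .
\]
Since $\psi_j\ge1/2$ on $\cA^+$, we have $|\cA^+|\le2Z$ and $\|\Phi_{\cA^+}\|^2\le2\|H\|$. Lemma~\ref{lem:tail} gives $\E\psi_j\le\eps/M$. Hence $\E Z\le\eps L$ and, by (C3), $\|\E H\|\le\eps\Lambda\le1$.

We bound the differences of $Z$ and $H$ on $\cG_0$. Let $\Gamma_{jk}\doteq\nabla_k\psi_j/\sqrt{\psi_j}$. We have $|\psi'|\le\theta\psi$, $|\psi''|\le\theta^2\psi$, and $\theta|\nabla_kI_j|\le1$. Taylor's formula and \eqref{eq:gradI} therefore give
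\[
\Gamma_{jk}=\frac{\psi'(I_j)}{\sqrt{\psi_j}}\nabla_kI_j+N_{jk},\qquad|N_{jk}|\lesssim\frac{\sqrt{\psi_j}}n .
\]
In particular, $|\Gamma_{jk}|\lesssim\sqrt{\psi_j/n}$. By \eqref{eq:gradI}, the first term forms a matrix of norm $\lesssim\|\Phi\Psi^{1/2}\|=\|H\|^{1/2}$. The second satisfies $\|N\|_F^2\lesssim Z/n\le\|H\|$. So $Y\doteq\Gamma\Gamma^\tT$ obeys
\[
|Y_{ij}|\lesssim1,\qquad\|Y\|\lesssim\|H\|,\qquad\tr Y\lesssim Z,
\]
and consequently $\|Y\|_F^2\lesssim Z\|H\|$. Writing $\circ$ for the entrywise product, direct expansion gives
\begin{align}
\sum\nolimits_k(\nabla_kZ)^2&=\sum\nolimits_{i,j}\sqrt{\psi_i\psi_j}\,Y_{ij}\lesssim Z\|H\|,\label{eq:vZ}\\
\sum\nolimits_k(\nabla_kH)^2&=\Phi\Psi^{1/2}(G\circ Y)\Psi^{1/2}\Phi^\tT.\nonumber
\end{align}
Split $G=G'+G''$, where $G'$ keeps the entries of modulus greater than $\Lambda/\sqrt n$. By (C1), the absolute row sums of the symmetric matrix $G'$ are at most $1+\Lambda$. Hence $\|G'\circ Y\|\lesssim1$. Moreover, $\|G''\circ Y\|\le\Lambda n^{-1/2}\|Y\|_F$. It follows that
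\begin{equation}\label{eq:vH}
\Big\|\sum\nolimits_k(\nabla_kH)^2\Big\|\lesssim\|H\|+\|H\|^{3/2}(Z/n)^{1/2}.
\end{equation}

Let $A\doteq\|H\|_{L^q}$ and $B\doteq\|Z\|_{L^q}/n$; both are finite. Lemma~\ref{lem:es}, H\"older's inequality, \eqref{eq:vZ}, and \eqref{eq:vH} yield
\[
A\lesssim1+A^{1/2}+A^{3/4}B^{1/4},\qquad B\lesssim\eps+\sqrt{AB/n}.
\]
The first inequality implies $A\lesssim1+B$. The second then gives $B\lesssim\eps+(1+B)/\sqrt n$. Since $\sqrt n\ge\Lambda^K$, the term in $B$ on the right can be absorbed. Thus $B\lesssim\eps$ and $A\lesssim1$. By Markov's inequality, $|\cA^+|\lesssim\eps n$ and $\|\Phi_{\cA^+}\|\lesssim1$ except with probability $2e^{-q}$.

\emph{The set $\cA^-$.} On $\cG_0$ we have $\|\Phi_{\cA^-}\|\le2\Lambda^4$, so only its size is in question. Let $\chi:\R\to[0,1]$ be a tame function that equals $1$ below $-\delta/2$ and $0$ above $-\delta/4$. Condition on $w'=v$, where $\|\Phi_v\|\le\Lambda^4$. Then $|\cA^-|$ is at most
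\[
Z^-(\omega)\doteq\sum\nolimits_\ell\big(\chi(I_{w_\ell})+\chi(I_{v_\ell})\big).
\]
Lemma~\ref{lem:tail} and the independence of $I_j$ from $w_{\ell(j)}$ give $\E Z^-\le2\eps L$.

We apply Lemma~\ref{lem:es} to $Z^-$, defining $\nabla$ and $\cG_0$ with a fresh copy of $\omega$. On that event, \eqref{eq:gradI} and Lemma~\ref{lem:chain} show that the submatrices of $\nabla\chi(I)$ with rows $w$ and with rows $v$ have norm $\lesssim1$. The sum of all their rows therefore has norm $\lesssim\sqrt L$. The $k$th entry of this sum differs from $\nabla_kZ^-$ only if $k\le L$, and then by at most $1$, because the index $w_k$ changes. So $\sum_k(\nabla_kZ^-)^2\lesssim L$. Consequently $Z^-\lesssim\eps L+\sqrt L\lesssim\eps n$ except with probability $e^{-q}$.

The total exceptional probability is at most $3e^{-q}+2e^{-\Lambda^7}\le e^{-\Lambda^3}$.
\end{proof}

\begin{lemma}\label{lem:sens}
There is an absolute constant $k_1$ such that, on $\cG_1$ and for any offsets $c$, we have $\|\nabla\rho\|_\row\le\Lambda^{k_1T}\sqrt\eps$.
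\end{lemma}
\begin{proof}
We first show that the rows of $\nabla u$ outside $\cA$ vanish. Let $j\notin\cA$, and consider any of the configurations $\omega,\omega^{(1)},\dots,\omega^{(m)}$. By \eqref{eq:gradI}, the value of $I_j$ there is within $\delta/2$ of $I_j(\omega)$. If $j$ is not transmitted in that configuration, then
\[
\sigma_j\le\mu_0+(1-5\delta)+\delta/2+\delta\le1-3\delta .
\]
If it is transmitted, then $j\in\{w_{\ell(j)},w'_{\ell(j)}\}$. Hence $I_j(\omega)>-\delta/2$ and $\sigma_j\ge1-2\delta$. In both cases $u_j=0$.

Let $W_t$ be one plus the norm of the rows $\cS_1\cup\dots\cup\cS_t$ of $\nabla u$, with $W_0=1$. For any $j\in\cS_t$, equation \eqref{eq:rho} expresses row $j$ of $\nabla\rho$ as a combination of at most $|\cA|$ earlier rows of $\nabla u$, with coefficients $\lesssim\mu$. Therefore
\begin{equation}\label{eq:row}
\|\nabla\rho_j\|\lesssim\mu\sqrt{|\cA|}\,W_{t-1}\lesssim\sqrt\eps\,W_{t-1}\qquad(j\in\cS_t).
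\end{equation}

Suppose that $\sqrt\eps\,W_{t-1}\le1$, and restrict all matrices to the rows $\cA\cap\cS_t$. We treat the three terms of $\sigma$ in \eqref{eq:sig}.
\begin{itemize}
\item The difference matrix of $G_{j,w_{\ell(j)}}$ has at most one nonzero entry in each row. Its columns thus have disjoint supports, and each has norm at most $2\|\Phi_\cA\|$. So its norm is $\lesssim1$.
\item By \eqref{eq:gradI}, $\|\nabla I\|\lesssim\|\Phi_\cA\|\lesssim1$.
\item By \eqref{eq:rho}, $\|\nabla\rho\|\lesssim\|\Phi_\cA\|^2W_{t-1}\lesssim W_{t-1}$. By \eqref{eq:row}, $\|\nabla\rho\|_\row\lesssim1$. Lemma~\ref{lem:chain} transfers both bounds to $\nabla\kappa(\rho)$.
\end{itemize}
Hence $\|\nabla\sigma\|\lesssim W_{t-1}$ and $\|\nabla\sigma\|_\row\lesssim1$. A second use of Lemma~\ref{lem:chain} gives $\|\nabla h(\sigma)\|\lesssim W_{t-1}$. Since $\|\nabla b\|\le\sqrt2$, we conclude that $W_t\le\Lambda^{k_2}W_{t-1}$ for an absolute constant $k_2$.

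If $K\ge2k_2$, then $\sqrt\eps\,\Lambda^{k_2T}\le1$ by \eqref{eq:Lam}. Induction now gives $W_t\le\Lambda^{k_2t}$ for all $t\le T$, and \eqref{eq:row} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sum in \eqref{eq:rho} depends only on the offsets of earlier stages. We can therefore choose $c$ stage by stage so that $\E\rho_j=0$ for every $j$.

We claim that this gives $c=0$ when $\Phi$ is balanced. Each $\E X_\ell$ is fixed by the group, so it vanishes and $d=0$. A group element $O$ acts on the column indices by a permutation $\pi$ that preserves the sections. The map $(w,z)\mapsto(\pi w,Oz)$ preserves the law of $(w,z)$. With $c=0$, induction on the stage shows that it permutes the coordinates of $I$, $\rho$, $\sigma$, and $u$ by $\pi$. So it multiplies $\sum_{i\in\cS_t}\alpha_iu_i\varphi_i$ by $O$. The mean of this vector is then fixed by the group and must vanish. By \eqref{eq:rho}, $\E\rho_j=0$, as claimed.

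Now fix an even $q\in[2\Lambda+1,4\Lambda]$. We have $|\rho_j|\le2e^CLM\le e^{4\Lambda}$ and $\Pr(\cG_1^c)\le e^{-6\Lambda q}$. Lemmas~\ref{lem:es} and~\ref{lem:sens} give
\[
\|\rho_j\|_{L^q}\le3\sqrt q\,\big(\Lambda^{k_1T}\sqrt\eps+e^{-\Lambda}\big)\le\frac\delta{2e},
\]
where the last step uses \eqref{eq:Lam} with $K$ large. By Markov's inequality and a union bound, the EOC fails with probability at most $LMe^{-q}\le e^{-\Lambda-1}$. When both the EOC and $\cG_1$ hold, Lemmas~\ref{lem:eoc} and~\ref{lem:amb} give $\mathrm{SER}\lesssim\eps$. Finally, $e^{-\Lambda-1}+e^{-\Lambda^3}\le e^{-\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:had}]
Take $\delta=(1-R_0/C)/20$, a power of two $T\ge\max\{2,4C/\delta\}$, and $\gamma=\delta^2/(16KT)$. For large $n$ we have $R\le(1-15\delta)C$, $\Lambda\ge\log^2n$, $n/L=O(\log M)$, and $\eps\le\Lambda^{-KT}$. So \eqref{eq:Lam} holds and $\Lambda^K\eps\le1/\Lambda$. Also $L=o(n)$, so the Gold design has enough sections. It remains to show that both designs are balanced and have the $\Lambda$-coherence property.

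\emph{Gold design.} The diagonal matrices with entries $(-1)^{\Tr(bx)}$, $b\in W$, form a group that permutes each section. They have no nonzero common fixed vector, because no row index lies in $W^\perp$.

Let $S(a,b)\doteq\sum_{x\in\F_Q}(-1)^{\Tr(ax^3+bx)}$. Two columns whose labels differ by $(a,b)$ have inner product
\[
\frac1n\Big(S(a,b)-\frac1M\sum_{b'\in W}S(a,b+b')\Big).
\]
For $a\ne0$, the Carlitz--Uchiyama bound \cite{cu57} states that $|S(a,b)|\le2\sqrt Q$. The inner product then has modulus at most $4\sqrt Q/n\le6/\sqrt n$. For $a=0$, it equals $0$ if $b\notin W$ and $-1/(M-1)$ if $b\in W\setminus\{0\}$. This proves (C1).

For fixed $a$ and a unit vector $v$, Parseval's identity gives $\sum_b\langle\varphi_{a,b},v\rangle^2=Q/n$. A stage involves at most $LM/(TQ)+2$ values of $a$, and $\Phi$ involves at most $LM/Q+1$. Hence
\[
n\nu^2\le1+\frac{2TQ}{LM}=1+o(1),\qquad\|\Phi\|^2\le\frac{LM}n+2,
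\]
which proves (C2) and (C3). In each stage, each value of $a$ costs $O(1)$ Walsh--Hadamard transforms of length $Q$. This gives the stated running time.

\emph{Subsampled Hadamard design.} Index rows and columns by binary vectors, so that the entries are $n^{-1/2}(-1)^{x\cdot j}$. The sections are the cosets of a subspace $W$, the stages are the cosets of a subspace $V$, and the rows are drawn from outside $W^\perp$. The design is balanced for the same reason as before.

For $i\ne j$, the mean of $G_{ij}$ is $0$ if $i+j\notin W$ and $-1/(M-1)$ otherwise. Hoeffding's inequality for sampling without replacement \cite{hoef} bounds the probability of a deviation above $\Lambda/(2\sqrt n)$ by $2e^{-\Lambda^2/8}$. A union bound over the at most $e^\Lambda$ values of $i+j$ proves (C1) with probability $1-o(1)$. The rows are orthogonal, so $\|\Phi\|^2=LM/n$, which proves (C3).

Let $N$ count the ordered pairs of distinct chosen rows whose sum lies in $V^\perp$. Expanding $G_{ij}^2$ and averaging $i$ over a coset of $V$ gives $n\nu^2\le1+N/n$. Since $|V^\perp|=T$, we have $\E N\le n^2T/(LM-L-1)=o(n)$. So (C2) holds with probability $1-o(1)$. Encoding and decoding use $O(T)$ transforms of length $LM$.
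\end{proof}

\section{Conclusion}
We have shown that a uniformly random message gives a sparse superposition code all the randomness it needs to reach the Gaussian capacity with efficient decoding. The design matrix only has to satisfy three checkable conditions, and both an explicit and a randomly subsampled Hadamard matrix satisfy them. The proof carries the coherence analysis of one thresholding step through many steps by bounding the norm of the ambiguous columns. Two questions are left open: whether the AMP decoder admits the same guarantee, and how fast the error probability of an explicit design can decay.

\end{document}
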